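# Production of dual species Bose–Einstein condensates of ³⁹K and ⁸⁷Rb by interspecies collisions alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that collisions between ³⁹K and ⁸⁷Rb atoms suffice to condense both species. The setting is the ergodic quantum Boltzmann equation, with both species dynamical, an arbitrary initial state and arbitrary evaporation. In concentric harmonic traps, the time needed to form the two condensates has a bound set by the interspecies scattering length $a_{KRb}$. The bound is independent of the atom number and of the intraspecies scattering lengths $a_K$ and $a_{Rb}$, which may vanish. Evaporating only ⁸⁷Rb brings any prescribed fraction, short of one, of the initial ³⁹K atoms into the condensate. With a differential gravitational sag the bound remains independent of the atom number, but it must depend on $a_K$. The proof rests on an entropy production inequality that has the same form at every energy scale.

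## I. Introduction

Sympathetic cooling [1] has made Bose–Bose mixtures a common tool for studying polar molecules, polarons and quantum droplets. Dual species Bose–Einstein condensates (BECs) are available in ⁴¹K–⁸⁷Rb [2], ¹³³Cs–⁸⁷Rb [3], ²³Na–³⁹K [4] and ³⁹K–⁸⁷Rb [5,6], among other mixtures.

Mi *et al.* [6] condensed $4.19\times10^5$ ³⁹K atoms and $5.11\times10^5$ ⁸⁷Rb atoms at $a_K=20.05\,a_0$ and $a_{KRb}=34\,a_0$. With rubidium present they obtained large condensates for $a_K$ between about $5.7\,a_0$ and $35.4\,a_0$. Potassium alone gave a smaller condensate at $97.3\,a_0$. This raises the question of whether potassium needs to collide with itself at all.

Existing theories do not settle this question. Thermodynamic models assume that the mixture stays in equilibrium [7]. Master equations treat the coolant as a fixed bath [8], and coupled kinetic equations have been studied numerically [9,10]. Condensation in finite time has been proved for one species in a uniform gas [11–13], most recently for a wide class of cross sections [14]. We know of no such theorem for a mixture.

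There are three difficulties. First, at $a_K=a_{Rb}=0$ neither species can thermalize by itself, so neither can be regarded as a bath. Second, closeness to equilibrium in entropy does not imply BEC, because moving a condensate to the first excited level costs a vanishing entropy per atom. Third, the single species proofs use the fact that stimulated collisions increase the mean of any convex function $\Phi$ of the energy. This fails in a mixture. The stimulated process $\mathrm K(x)+\mathrm{Rb}(0)\to\mathrm K(x')+\mathrm{Rb}(x-x')$ changes the sum of $\Phi$ by $\Phi(x')+\Phi(x-x')-\Phi(x)-\Phi(0)\le0$, and no K–K collision compensates for it when $a_K=0$.

In this paper we overcome these difficulties and prove dual condensation for every $a_K\ge0$. The use of entropy production to identify the thermal cloud follows Lu [15], and dyadic energy shells appear in Refs. [11,14]. The new step is to show that a peak of $\mu$ atoms at a small excitation energy $\varepsilon$ cannot survive unless entropy is produced at a rate of order $\mu^2/\varepsilon$. The result is a theorem about a kinetic model. We report no experiment and claim no record in measured atom number.

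## II. The ³⁹K and ⁸⁷Rb mixture in the trap

We label ³⁹K by $\sigma=1$ and ⁸⁷Rb by $\sigma=2$, although the masses $m_\sigma$ may be arbitrary. Species $\sigma$ moves in a harmonic potential $U_\sigma(\mathbf r)$ that vanishes at its center $\mathbf r_\sigma$ and has geometric mean frequency $\bar\omega_\sigma$. The traps are *concentric* if $\mathbf r_1=\mathbf r_2$ and *displaced* otherwise.

Energies are measured in a unit $k_BT_u$ of the order of the condensation temperature. We put $\Delta=\hbar\bar\omega_1/k_BT_u$ and measure atom numbers in units of $\Delta^{-3}$. The limit of many atoms is then $\Delta\to0$.

In the ergodic approximation [9,16], the occupation $f_\sigma$ of a state depends only on its energy. We group the states of both species into shells

$$x_i=(i+\ell)\Delta\le L,\qquad i=0,1,\dots,\qquad \ell=\max(3/2,\kappa).$$

Here $\kappa^2\geq1$ is the mass ratio, and $L$ is a ceiling that may be arbitrarily large. For ³⁹K–⁸⁷Rb we have $\kappa=1.49$, so $\ell=3/2$ is the usual zero-point offset. The shell populations, atom numbers and total energy are

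$$n_\sigma(x)=b_\sigma x^2\Delta f_\sigma(x),\qquad N_\sigma=\sum_x n_\sigma(x),\qquad E=\sum_{\sigma,x}x\,n_\sigma(x),$$

with $b_\sigma=\frac12(\bar\omega_1/\bar\omega_\sigma)^3$. The lowest shell contains $b_\sigma\ell^2$ states, a number of order one. We call its population $N_\sigma^0=n_\sigma(x_0)$ the condensate.

A collision takes the energies $(x,y)$ to $(x',y')=(x-u,y+u)$, where $u$ is a multiple of $\Delta$. The kinetic equation is

$$\dot n_\sigma(x)=\sum_\tau\gamma_{\sigma\tau}\Delta^3\sum_{y,u}W_{\sigma\tau}\,(B-A)-\lambda_\sigma(x,t)\,n_\sigma(x),\tag{1}$$

where

$$A=f_\sigma(x)f_\tau(y)[1+f_\sigma(x')][1+f_\tau(y')],$$

and $B$ is $A$ with primed and unprimed energies exchanged. The loss rate $\lambda_\sigma$ is any measurable function with $0\le\lambda_\sigma\le\Lambda$. It can describe evaporation, background collisions or inelastic loss.

With $a_{11}=a_K$, $a_{22}=a_{Rb}$ and $a_{12}=a_{KRb}$, the rates and kernels are

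$$\gamma_{\sigma\tau}=\frac{m_1a_{\sigma\tau}^2(k_BT_u)^2}{\hbar^3},\qquad W_{\sigma\tau}=\frac{(1+\delta_{\sigma\tau})(m_\sigma+m_\tau)^2\bar\omega_1^3}{4\pi^3m_1(k_BT_u)^2}\int w\,d^3r.\tag{2}$$

Here $w$ is the length of the interval

$$[\,|p-p'|,\,p+p'\,]\cap[\,|k-k'|,\,k+k'\,],$$

where $p,p'$ and $k,k'$ are the momenta of the two atoms at $\mathbf r$ before and after the collision. It is zero if any kinetic energy is negative.

Equation (2) is the golden rule for a contact interaction. At momentum transfer $q$, the phase space of atom $\sigma$ at fixed initial and final energy is $2\pi m_\sigma^2/q$ for $|p-p'|\le q\le p+p'$. Multiplying the two such factors and integrating over $4\pi q^2dq$ gives $16\pi^3m_\sigma^2m_\tau^2w$.

The kernel is symmetric under reversing the collision and under exchanging the partners, so collisions conserve $N_1$, $N_2$ and $E$. Equation (1) is a finite system that preserves positivity, and it has a unique global solution. The rates $\gamma_{\sigma\tau}$ may depend on time, as in a magnetic field ramp.

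Throughout we assume $\Delta\le1$ and fix a number $M$ such that

$$N_1+N_2+E\le M\ \text{ initially},\qquad U_1(\mathbf r_2),\ U_2(\mathbf r_1)\le M.\tag{3}$$

Constants may depend on $M$, the mass ratio and the ratios of the trap frequencies. They never depend on $\Delta$, $L$ or the scattering lengths.

Let $x_-$ and $x_+$ be the smallest and largest of $x,x',y,y'$. We call a collision *admissible* if

$$|u|\le\max(\Delta,\theta x_+),\qquad\theta=1/(8\kappa^2).$$

**Lemma 1.** (a) If $\sigma=\tau$ or the traps are concentric, then $W_{\sigma\tau}\ge w_0x_-^2$ for admissible collisions, with a constant $w_0>0$.

(b) For any traps and any $R$, there are $X_R$ and $c_R>0$ such that $W_{\sigma\tau}\ge c_R\min(y,y')^2$ whenever $y,y'\le R+1$, $|u|\le1$ and $x,x'\ge X_R$.

*Proof.* Let $X,X',Y,Y'$ be the kinetic energies at $\mathbf r$, and suppose that

$$(\sqrt X+\sqrt{X'})(\sqrt Y+\sqrt{Y'})\ge2\kappa|u|.\tag{4}$$

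We have $|p^2-p'^2|=2m_\sigma|u|$ and $|k^2-k'^2|=2m_\tau|u|$ in our energy units. Hence (4) gives $|p-p'|\le(k+k')/2$ and $|k-k'|\le(p+p')/2$, and therefore $w\ge\min(p,p',k,k')$. Each bracket in (4) is at least $\sqrt{|u|}$. So (4) holds if one kinetic energy is at least $4\kappa^2|u|$.

For (a), restrict the integral to the region where both potentials are below $x_-/2$. Its volume is proportional to $x_-^{3/2}$, and in it every kinetic energy is at least half the total energy. If $|u|\le\theta x_+$, the criterion just found gives (4). If $|u|\le\Delta$, the left side of (4) is at least $2x_-\ge2\kappa\Delta$. In both cases $w\ge c\sqrt{x_-}$.

For (b), use the region $U_\tau\le\min(y,y')/2$. There $U_\sigma$ is bounded in terms of $R$ and $M$, so for large $X_R$ the same estimates apply. ∎

## III. Evaporation and entropy production

Until the end of Sec. V we assume that all occupations are positive. Define

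$$S=\sum_{\sigma,x}b_\sigma x^2\Delta\,[(1+f_\sigma)\ln(1+f_\sigma)-f_\sigma\ln f_\sigma],$$

$$D_{\sigma\tau}=\Delta^3\sum_{x,y,u}W_{\sigma\tau}(A-B)\ln(A/B)\ge0.$$

The symmetries of the kernel give

$$\dot S=\frac14\sum_{\sigma,\tau}\gamma_{\sigma\tau}D_{\sigma\tau}-\sum_{\sigma,x}\lambda_\sigma n_\sigma\ln(1+1/f_\sigma).\tag{5}$$

We now choose which collisions to keep:

- For concentric traps, $\gamma=\gamma_{12}$ and $D=D_{12}$.
- For displaced traps, $\gamma=\min(\gamma_{11},\gamma_{22},\gamma_{12})$ and $D=D_{11}+D_{22}+D_{12}$.

The remaining terms in the first sum of (5) are nonnegative. This is why the intraspecies scattering lengths will drop out for concentric traps.

**Lemma 2.** Every solution satisfies

$$\int_0^t\gamma D\,dt'\le C\,[1+\ln(1+\Lambda t)].\tag{6}$$

*Proof.* For $v\ge0$, apply $\ln z\le z-1$ with $z=e^{-v}(1+1/f)$. This gives

$$f\ln(1+1/f)\le vf+e^{-v}.$$

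Taking $v=x$ and using $\ln(1+f)\le f$, we find $0\le S\le C$. Next take $v=x+v_0$. The losses remove at most the initial atoms and the initial energy, so the time integral of the last sum in (5) is at most $M(1+v_0)+C\Lambda te^{-v_0}$. Choose $v_0=\ln(1+\Lambda t)$ and integrate (5). ∎

The next inequality compares occupations with an arbitrary reference value $P\ge1$. Put

$$\phi_\sigma=\frac{f_\sigma}{P},\qquad s_\sigma=\Big(\frac{f_\sigma}{1+f_\sigma}\Big)^{P}\in(0,1).$$

Since $\ln(1+1/f)\le1/f$, these functions satisfy

$$\phi_\sigma\le1/\ln(1/s_\sigma).\tag{7}$$

**Lemma 3.** For every collision and every $P\ge1$,

$$(A-B)\ln\frac AB\ge\frac{P^2}{16}[1+\phi_\sigma(x)][1+\phi_\tau(y)]\,\big[s_\sigma(x)s_\tau(y)-s_\sigma(x')s_\tau(y')\big]^2.\tag{8}$$

*Proof.* Call the four occupations $f,g,f',g'$. Let $z=fg/[(1+f)(1+g)]$, and define $z'$ in the same way. Then $A=\Pi z$ and $B=\Pi z'$, where $\Pi=(1+f)(1+g)(1+f')(1+g')$. Set $v=P(1-z)$ and $v'=P(1-z')$.

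We have $(z-z')\ln(z/z')\ge(z-z')^2$, and both $1+f'$ and $1+g'$ are at least $1/(1-z')$. Therefore

$$(A-B)\ln\frac AB\ge(1+f)(1+g)\frac{(v-v')^2}{v'^2}.$$

Next, $(P+f)/(1+f)\le1+P/(1+f)\le1+v$, and the same holds for $g$.

Finally, for $0\le v\le P$ the derivative of $z^P=(1-v/P)^P$ has modulus at most $e^{1-v}\le4/(1+v)^2$. Integrating this bound gives

$$|z^P-z'^P|\le\frac{4|v-v'|}{(1+v)(1+v')}.$$

These three estimates combine to give (8). ∎

Now measure energies in a unit $\varepsilon$, so that the shell spacing becomes $h=\Delta/\varepsilon$. Admissibility keeps its form, with $h$ in place of $\Delta$. For the pairs covered by Lemma 1(a) we obtain

$$D_{\sigma\tau}\ge\frac{w_0}{16}\,\varepsilon^5P^2J,\tag{9}$$

where

$$J=h^3\sum_{\rm adm}x_-^2[1+\phi_\sigma(x)][1+\phi_\tau(y)]\big[s_\sigma(x)s_\tau(y)-s_\sigma(x-u)s_\tau(y+u)\big]^2.$$

For a set of rescaled shells, we call $\sum x^2h\,\phi_\sigma$ its *mass* and $\sum x^2h(1+\phi_\sigma)$ its *weight*. The number of atoms in the set is $b_\sigma P\varepsilon^3$ times its mass.

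## IV. States of small entropy production

We consider sequences of states and omit the sequence index.

**Lemma 4.** Fix a pair $(\sigma,\tau)$, possibly with $\sigma=\tau$. Consider rescaled states with $J\to0$, with ceiling tending to infinity, and with $h$ either constant or tending to zero. Assume that each member of the pair has mass at least $c>0$ in a fixed interval $[0,R_0]$. Then, along a subsequence, one of the following holds for both members.

**(F)** For all $0<\rho<R$, the mass in $[\rho,R]$ outside the lowest shell tends to zero.

**(E)** There are functions $\bar s_\sigma=e^{-\beta x-\alpha_\sigma}$ and $\bar s_\tau=e^{-\beta x-\alpha_\tau}$ with a common $\beta$. For all $R,\eta>0$, the weight of $\{x\le R:|s-\bar s|>\eta\}$ tends to zero.

*Proof. Constant $h$.* Pass to a subsequence on which $s_\sigma(x_i)\to\bar s_\sigma(x_i)$ and $s_\tau(x_i)\to\bar s_\tau(x_i)$ for every $i$. The transfer $u=h$ is admissible, so

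$$\bar s_\sigma(x_{i+1})\bar s_\tau(x_j)=\bar s_\sigma(x_i)\bar s_\tau(x_{j+1})\qquad\text{for all }i,j\ge0.$$

By (7) and the mass assumption, neither limit vanishes identically. Both limits are therefore geometric sequences with positive first terms and a common ratio. A positive ratio gives (E). A zero ratio gives (F), by (7).

*Vanishing $h$.* Regard $s_\sigma$ and $s_\tau$ as step functions, and pass to weak-* limits $\bar s_\sigma,\bar s_\tau$ in $L^\infty(0,\infty)$. There are two cases.

*Case 1: one limit, say $\bar s_\sigma$, is not zero.* Choose $I=[\rho,\rho']$ with $\rho>0$ and $\int_I\bar s_\sigma>0$. For $x\in I$, $0<u<u_0=\theta\rho$ and $y\le R$, the collision is admissible and $x_-^2\ge c_Ry^2$.

Let $\pi$ be a smooth probability density supported in $(0,u_0)$. Normalize it on the lattice, which changes it by a factor $1+O(h)$. Define

$$G(u)=h\sum_{x\in I}s_\sigma(x-u),\qquad\hat s(y)=\frac h{G(0)}\sum_u\pi(u)G(u)s_\tau(y+u).$$

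Average the last bracket of $J$ over $x\in I$ and over $u$. The Cauchy–Schwarz inequality gives

$$\sum_{y\le R}y^2h\,[1+\phi_\tau(y)]\,[s_\tau(y)-\hat s(y)]^2\le C_RJ\to0.\tag{10}$$

The functions $G$ are uniformly Lipschitz and converge uniformly to $\bar G(u)=\int_I\bar s_\sigma(x-u)\,dx$, with $\bar G(0)>0$. Thus $\hat s$ converges uniformly on $[0,R]$ to the $C^1$ function

$$\frac1{\bar G(0)}\int\pi(u)\bar G(u)\,\bar s_\tau(y+u)\,du.$$

By (10), the set on which $s_\tau$ differs from this function by more than $\eta$ has vanishing weight. In particular, $s_\tau$ converges in measure, and this function is $\bar s_\tau$.

Suppose that $\bar s_\tau$ vanished on $[0,R_0]$. Then (7) would bound the mass of $\tau$ there by $C/\ln(1/\eta)+o(1)$ for every $\eta\in(0,1)$, contrary to the assumption. Hence $\bar s_\tau\ne0$, and the same argument applies with the species exchanged.

We may now pass to the limit in $J$. For $x,y>0$ and small $u$ this gives

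$$\bar s_\sigma(x)\bar s_\tau(y)=\bar s_\sigma(x-u)\bar s_\tau(y+u).$$

Differentiation at $u=0$ gives $\bar s_\sigma'(x)\bar s_\tau(y)=\bar s_\sigma(x)\bar s_\tau'(y)$. Both functions are therefore exponentials with the same rate, which is (E).

*Case 2: both limits are zero.* The functions are nonnegative, so they tend to zero locally in $L^1$. By (7) and bounded convergence, the mass on $\{s\le1/2\}$ tends to zero in every bounded interval.

Suppose that (F) fails, say for $\sigma$. Along a subsequence, $\sigma$ then has mass bounded below on $\{x\in[\rho,R]:s_\sigma>1/2\}$. The same is true of $\tau$ on $\{y\le R_0:s_\tau>1/2\}$. For such $x$ and $y$, and $u_0=\theta\rho$,

$$h\sum_{0<u<u_0}\big[s_\sigma(x)s_\tau(y)-s_\sigma(x-u)s_\tau(y+u)\big]^2\ge h\sum_{0<u<u_0}\Big[\frac1{16}-\frac{s_\sigma(x-u)}2\Big]\to\frac{u_0}{16},$$

uniformly in $x$ and $y$. On this range $x_-^2\ge c'x^2y^2$. Summing over $x$ and $y$ bounds $J$ away from zero, a contradiction. ∎

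We use Lemma 4 twice: first at the thermal scale, and then at the scale of a hypothetical excited peak.

**Proposition 5.** Consider states satisfying (3), with $\Delta\to0$, $L\to\infty$, $D\to0$ and $N_1,N_2\ge\delta>0$. Along a subsequence, $N_\sigma\to\bar N_\sigma$ and the following statements hold.

(i) On every interval $[\rho,R]$ with $\rho>0$, we have $f_\sigma\to\bar f_\sigma$ in $L^1$. Either $\bar f_1=\bar f_2=0$, or

$$\bar f_\sigma=\frac1{e^{\beta x+\alpha_\sigma}-1},\qquad\beta>0,\quad\alpha_\sigma\ge0.$$

The excess $Q_\sigma=\bar N_\sigma-\int b_\sigma x^2\bar f_\sigma\,dx$ is nonnegative, and it is zero if $\alpha_\sigma>0$.

(ii) If $Q_1,Q_2>0$, then $N_\sigma^0\to Q_\sigma$ for both species.

*Proof of (i).* Take $\varepsilon=P=1$. At most $M/R$ atoms lie above energy $R$, so the mass assumption of Lemma 4 holds with $R_0=2M/\delta$. For concentric traps, apply that lemma to the pair $(1,2)$.

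For displaced traps, apply it to $(1,1)$ and to $(2,2)$. Suppose that species $\sigma$ is in case (E), and let $\tau$ be the other species. The derivation of (10) used only a lower bound $cy^2$ on the kernel. By Lemmas 1(b) and 3, it can be repeated for $D_{12}$ with $u_0=1$ and $I\subset[X_{R_0}+1,\infty)$. It shows that $\bar s_\tau\ne0$, so $\tau$ is also in case (E). Passing to the limit in $D_{12}$ on this range gives $e^{(\beta_\sigma-\beta_\tau)u}=1$, so the two rates agree.

Thus, for either kind of trap, both species are in case (F), or both are in case (E) with one $\beta$. Case (F) gives $\bar f_1=\bar f_2=0$.

In case (E), the bound $s\le1$ gives $\beta\geq0$ and $\alpha_\sigma\ge0$. Since $f=s/(1-s)$, the value $\beta=0$ would give infinitely many atoms by Fatou's lemma. Hence $\bar s_\sigma$ stays away from $1$ on $[\rho,R]$. The exceptional sets in (E) have vanishing weight, so $f_\sigma\to\bar f_\sigma$ in $L^1$ there. If $\alpha_\sigma>0$, the same argument gives convergence of the populations on all of $[0,R]$.

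Together with the tail bound $M/R$, this proves (i). It also shows that, for every $\rho>0$,

$$\sum_{x\le\rho}n_\sigma(x)\to Q_\sigma+\int_0^\rho b_\sigma x^2\bar f_\sigma\,dx.\tag{11}$$

*Proof of (ii).* Let $Q=\min(Q_1,Q_2)$ and $\varepsilon_j=2^jx_0$. For $j\ge1$, let $\mu_j$ be the number of atoms of both species in $(\varepsilon_{j-1},\varepsilon_j]$. These intervals contain every excited shell.

The limiting thermal clouds have at most $C\varepsilon^2$ atoms below energy $\varepsilon$. Fix $\rho$ so small that $C\varepsilon^2<\sqrt\varepsilon/2$ for $\varepsilon\le\rho$, and $4\sqrt\rho<Q/4$. We claim that, far enough along the sequence,

$$\mu_j<\sqrt{\varepsilon_j}\qquad\text{whenever }\varepsilon_j\le\rho.\tag{12}$$

Suppose not. Pass to a subsequence of states that violate (12), and in each let $j$ be the largest violating index. Write $\varepsilon=\varepsilon_j$ and $\mu=\mu_j\ge\sqrt\varepsilon$. By (i) and the choice of $\rho$, we have $\varepsilon\to0$.

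Maximality of $j$ has two consequences. First, for each fixed $i\ge1$ we eventually have

$$\mu_{j+i}\le2^{i/2}\mu.\tag{13}$$

Second, the interval $(\varepsilon,\rho/2]$ holds at most $\sum_{\varepsilon_i\le\rho}\sqrt{\varepsilon_i}<4\sqrt\rho$ atoms. By (11), each species therefore has at least $Q/2$ atoms in $[0,\varepsilon]$.

Rescale with this $\varepsilon$ and with

$$P=\mu/\varepsilon^3\ge\varepsilon^{-5/2}\to\infty.$$

The spacing is $h=2^{-j}/\ell$, so along a further subsequence it is constant or tends to zero. For concentric traps take the pair $(1,2)$. For displaced traps take $(\sigma,\sigma)$, where $\sigma$ supplies at least half of $\mu$. Equation (9) gives

$$J\le\frac{16}{w_0}\frac{\varepsilon}{\mu^2}\,D\le\frac{16}{w_0}D\to0.$$

Each species has mass at least $Q/(2Mb_\sigma)$ in $[0,1]$, so Lemma 4 applies.

Case (F) is impossible. The interval $(1/2,1]$ excludes the lowest shell and carries a mass bounded below.

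In case (E), since $P\to\infty$,

$$\phi_\sigma=\frac1{P(s_\sigma^{-1/P}-1)}\to\frac1{\beta x+\alpha_\sigma}$$

in measure, or at every shell if $h$ is constant. The denominator is nonnegative, and the limit is infinite where it vanishes. By Fatou's lemma, the mass in $(2^{i-1},2^i]$ has lower limit at least $c\,4^i$, with $c>0$ independent of $i$. This contradicts (13) for large $i$, and (12) is proved.

By (12), at most $4\sqrt\rho$ excited atoms lie below $\rho/2$. Combining this with (11) and letting $\rho\to0$ gives $N_\sigma^0\to Q_\sigma$. ∎

## V. Achievement of dual BECs

For given $N_1$, $N_2$ and $E$, define a temperature $T$ and numbers $\nu_\sigma$ by

$$E=6\zeta(4)(b_1+b_2)T^4,\qquad\nu_\sigma=N_\sigma-2\zeta(3)b_\sigma T^3.\tag{14}$$

When both $\nu_\sigma$ are positive, they are the equilibrium condensate numbers of the ideal mixture. We evaluate them from the instantaneous state.

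**Theorem.** Fix $M$ and $0<\delta<1$. There are $\Delta_*,L_*,C_*>0$ such that the following holds for all $\Delta\le\Delta_*$, all $L\ge L_*$, all scattering lengths and all initial states satisfying (3).

**(a) Arbitrary evaporation.** Let $\mathcal B_t$ be the set of times in $[0,t]$ at which $\nu_1,\nu_2>\delta$ but $N_\sigma^0<(1-\delta)\nu_\sigma$ for some $\sigma$. Then

$$\int_{\mathcal B_t}\gamma\,dt'\le C_*[1+\ln(1+\Lambda t)].\tag{15}$$

**(b) Evaporation of rubidium only.** Let $\gamma>0$ be constant and $\lambda_1=0$. Let $\lambda_2=\Lambda>0$ for $x\ge x_c$ and $\lambda_2=0$ below $x_c$. Here the constants also depend on $x_c$. Assume $N_1(0)>\delta$ and $N_2(0)-E(0)/x_c>\delta$. Then

$$N_1^0\ge(1-\delta)N_1(0),\qquad N_2^0\ge(1-\delta)\Big[N_2(0)-\frac{E(0)}{x_c}\Big]\tag{16}$$

at all times in $[0,t]$, except on a set of total length at most

$$C_*\Big[\frac{1+\ln(1+\Lambda t)}\gamma+\frac1\Lambda\Big].\tag{17}$$

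*Proof of (a).* By Lemma 2, it suffices to find $c,\Delta_*,L_*$ such that every state of the kind defining $\mathcal B_t$ has $D\ge c$.

If there were no such constants, there would be a sequence of these states with $\Delta\to0$, $L\to\infty$ and $D\to0$. Apply Proposition 5, and pass to a subsequence on which $E\to\bar E$, $T\to\bar T$ and $\nu_\sigma\to\bar\nu_\sigma\ge\delta$. We show that $Q_\sigma\ge\bar\nu_\sigma$. This is immediate if $\bar f_1=\bar f_2=0$.

Otherwise put $T'=1/\beta$ and $z_\sigma=e^{-\alpha_\sigma}$. The limiting thermal clouds have numbers and energies

$$\mathcal N_\sigma=2b_\sigma T'^3\,\mathrm{Li}_3(z_\sigma),\qquad\mathcal E_\sigma=6b_\sigma T'^4\,\mathrm{Li}_4(z_\sigma),$$

and $\mathcal E_1+\mathcal E_2\le\bar E$ by Fatou's lemma. The ratio $\mathrm{Li}_4(z)/\mathrm{Li}_3(z)$ is the mean of $1/i$ with weights $z^i/i^3$, so it decreases with $z$. Hence

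$$\mathcal E_\sigma\ge3T'\mathcal N_\sigma\,\zeta(4)/\zeta(3).$$

Suppose that $T'>\bar T$. For each species, either $z_\sigma=1$ or $\mathcal N_\sigma=\bar N_\sigma$. In both cases $\mathcal N_\sigma>2\zeta(3)b_\sigma\bar T^3$. It follows that $\mathcal E_1+\mathcal E_2>\bar E$, which is impossible.

Thus $T'\le\bar T$, and so $Q_\sigma\ge\bar\nu_\sigma>0$. Proposition 5(ii) now gives $N_\sigma^0\to Q_\sigma\ge\bar\nu_\sigma$ for both species. This contradicts the choice of the sequence.

*Proof of (b).* No potassium is lost. Each removed rubidium atom carries at least the energy $x_c$, so $N_2(t)\ge N_2(0)-E(0)/x_c$.

Let $N_2^>$ be the number of rubidium atoms with $x\ge x_c$. We claim that, for suitable $c,\Delta_*,L_*$, every state with $N_1,N_2\geq\delta$ and $N_\sigma^0<(1-\delta)N_\sigma$ for some $\sigma$ has $D+N_2^>\ge c$.

Otherwise Proposition 5 applies to a sequence of such states with $N_2^>\to0$. Its limit $\bar f_2$ vanishes above $x_c$, which forces $\bar f_1=\bar f_2=0$. Then $Q_\sigma=\bar N_\sigma$ and $N_\sigma^0\to\bar N_\sigma$, a contradiction.

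The bound (17) follows from this claim, from Lemma 2, and from $\Lambda\int_0^\infty N_2^>\,dt\le M$.

Finally, an initial state with empty shells can be approximated by positive states, with $M$ replaced by $M+1$. The exceptional sets are defined by strict inequalities. Continuous dependence on the initial state and Fatou's lemma therefore extend both bounds to all initial states. ∎

For a closed mixture with $\nu_1,\nu_2>\delta$ and constant $\gamma$, part (a) bounds the total time spent without both condensates by $C_*/\gamma$. In particular, both have formed by that time.

In part (b) the initial state may be a thermal gas above both transition temperatures. If the ratio $\Lambda/\gamma$ is fixed, then (17) is smaller than $t$ once $\gamma t$ exceeds a constant. Hence (16) is reached within a time of order $1/\gamma$.

## VI. Comparison with single species evaporation and effect of the sag

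Without rubidium, and with losses absent or proportional to $\gamma_{11}$, Eq. (1) depends on time only through $\gamma_{11}t$. The formation time then scales as $a_K^{-2}$. At $a_K=0$ the lowest shell gains no atoms at all.

With rubidium in a concentric trap, the bound involves only $\gamma=\gamma_{12}$. For $T_u=0.5\ \mu$K, the scattering lengths of Ref. [6] give the following rates from Eq. (2).

| Collision | Scattering length | Rate $\gamma_{\sigma\tau}$ |
|---|---|---|
| K–Rb | $34\,a_0$ | $8.5\ \mathrm{s}^{-1}$ |
| K–K | $20.05\,a_0$ | $3.0\ \mathrm{s}^{-1}$ |
| K–K | $5.7\,a_0$ | $0.24\ \mathrm{s}^{-1}$ |

The theorem gives the same guarantee throughout the measured window and below it, down to the zero crossing of $a_K$ near 351 G. The factor $1/\gamma_{12}$ cannot be improved, because for a closed mixture with $a_K=a_{Rb}=0$ the dynamics depends only on $\gamma_{12}t$.

For displaced traps, no bound independent of $a_K$ exists. To see this, take $\lambda_\sigma=0$. Put all rubidium atoms in their lowest shell and all potassium atoms in one excited shell $\bar x$. Choose $\bar x$ and $\Delta$ so small that $\nu_1,\nu_2>\delta$ and the regions $\{U_1\le\bar x\}$ and $\{U_2\le x_0\}$ are disjoint.

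The interspecies kernel then vanishes for every collision involving this pair of shells. Two rubidium atoms in the lowest shell cannot change their energies. At $a_K=0$ the state is therefore stationary, with no potassium condensate. By continuous dependence on $\gamma_{11}$, the formation time diverges as $a_K\to0$.

Cancelling the differential sag is thus what makes the guarantee uniform in $a_K$. This can be done with a magnetic field gradient [17] or in microgravity [18]. The example agrees qualitatively with the observation that a large sag stops sympathetic cooling [7].

## VII. Conclusion

We have proved that interspecies collisions alone produce dual species BECs in the ergodic kinetic theory of a trapped mixture. For concentric traps, this extends the range of Ref. [6] to all $a_K\ge0$, with a formation time bounded independently of $a_K$ and of the atom number. Unlike the condensation theorems of Refs. [11–14], the result covers two species of unequal mass, needs no intraspecies collisions and allows arbitrary evaporation.

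The result has the following limits:

- The constant $C_*$ comes from a compactness argument and is not computed, so the table gives time units and not predicted formation times.
- The theorem bounds the total exceptional time and does not exclude brief later interruptions.
- The model assumes ergodicity and omits mean-field energies, so it does not describe miscibility or collapse at negative $a_K$.
- The yield (16) assumes that evaporation is the only loss. Other losses are covered by part (a).
- The trap is essential to the proof. In a uniform gas the factor $\mu^2/\varepsilon$ becomes $\mu^2\sqrt\varepsilon$, and that case is not settled here.
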